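\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\g}{\gamma}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\bx}{\mathbf x}
\newcommand{\bz}{\mathbf z}
\newcommand{\CH}{\mathcal H}
\newcommand{\CV}{\mathcal V}
\newcommand{\SM}{\mathsf M}
\newcommand{\sm}{\mathsf m}
\newcommand{\ind}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Uniform bounds for the density matrix]{Uniform bounds for the derivatives of the one-particle Coulombic density matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
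All derivatives of the one-particle density matrix of an atom or molecule are estimated pointwise, with constants independent of the number of electrons and of the number, positions and charges of the nuclei. The bounds are expressed through an explicit local momentum, and each of their terms has the optimal order.
\end{abstract}

\maketitle

\section{Introduction}

Let $N$ electrons with $q$ spin states move in the field of finitely many fixed nuclei with positions $R_a\in\R^3$ and charges $Z_a>0$. The system is governed by the operator
\[
\CH=-\sum_{j=1}^N\Delta_j+\CV,\qquad
\CV(\bx)=-\sum_{j,a}\frac{Z_a}{|x_j-R_a|}+\sum_{i<j}\frac1{|x_i-x_j|},
\]
on $\bigwedge^N L^2(\R^3;\mathbb C^q)$. Put $E_0=\inf\spec\CH$, and let $\psi$ be a normalized eigenfunction with an arbitrary eigenvalue $E$. Fix a spin state $\sigma$, and regard
\[
\Psi_1(x)=\sqrt N\,\psi(x,\sigma;\,\cdot\,),\qquad
\Psi_2(x,z)=\sqrt{N(N-1)}\,\psi(x,\sigma;z,\,\cdot\,;\,\cdot\,)
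\]
as functions with values in the $L^2$-spaces of the remaining variables. The \textit{one-particle density matrix}, the \textit{density} and the \textit{on-top pair density} are
\[
\g(x,y)=\la\Psi_1(x),\Psi_1(y)\ra,\qquad \rho(x)=\g(x,x),\qquad \rho_2(x)=\|\Psi_2(x,x)\|^2,
\]
with $\rho_2=0$ if $N=1$.

Away from the nuclei $\rho$ is real analytic \cite{FHOS}, and so is $\g$ off the diagonal \cite{HS1}. On the diagonal $\g$ has a singularity of the type $|x-y|^5$, discovered by Cioslowski \cite{Ci}. Define
\[
h_b(t)=0\quad\text{for } b\le5,\qquad h_b(t)=t^{5-b}\quad\text{for } b>5.
\]
For an atom at the origin, Hearnshaw and Sobolev \cite[Theorem 1.1]{HS2} proved that
\begin{equation}\label{eq:old}
|\p_x^l\p_y^m\g(x,y)|\le C\big(1+|x|^{2-b}+|y|^{2-b}+h_b(|x-y|)\big)
\|\rho\|_{L^1(B(x,R))}^{1/2}\|\rho\|_{L^1(B(y,R))}^{1/2}
\end{equation}
if $|l|,|m|\ge1$ and $b=|l|+|m|\ne5$. If only one variable is differentiated, then $2-b$ is replaced by $1-b$. For $b=5$ their bound contains a logarithm, which was removed by Hearnshaw \cite{He}.

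These results, like those of \cite{FS,FoSob}, rest on elliptic estimates in $\R^{3N}$. The constant in \eqref{eq:old} thus depends on $N$, $Z$ and $E$ in an uncontrolled way, and nothing follows for heavy atoms or large molecules. We remove this dependence and find the correct length scale.

Define the \textit{local momentum} $\kappa(x)$ as the least $\kappa\ge1$ such that
\begin{equation}\label{eq:kappa}
E-E_0+r^{-4}+\sum_{a:\,|x-R_a|<r}\frac{Z_a}{|x-R_a|+\kappa^{-1}}\le\kappa^2
\quad\text{for some } r\in(0,\infty].
\end{equation}
Every larger $\kappa$ also satisfies \eqref{eq:kappa}. Note that the nuclei outside $B(x,r)$ enter only through the term $r^{-4}$. With $d(x)=\min_a|x-R_a|$, put
\[
w_0(x;\kappa)=1,\qquad w_j(x;\kappa)=\kappa^j+\kappa\,d(x)^{1-j},\quad j\ge1.
\]

\begin{thm}\label{thm:main}
Let $x\ne y$ be points different from the nuclei, and let $\kappa\ge\max\{\kappa(x),\kappa(y)\}$. Then for all $l,m\in\mathbb N_0^3$,
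\begin{multline}\label{eq:main}
|\p_x^l\p_y^m\g(x,y)|\le C\kappa^3\Big(w_{|l|}(x;\kappa)\,w_{|m|}(y;\kappa)+\kappa^3h_{|l|+|m|}(|x-y|)\Big)\\
\times\|\rho\|_{L^1(B(x,1/\kappa))}^{1/2}\|\rho\|_{L^1(B(y,1/\kappa))}^{1/2},
\end{multline}
where $C$ depends only on $l$, $m$ and $q$.
\end{thm}

In the second theorem each variable has its own scale, and $\rho$ does not appear.

\begin{thm}\label{thm:abs}
Let $x\ne y$ be points different from the nuclei, and let $\varkappa=(\kappa(x)\kappa(y))^{1/2}$. Then for all $l,m\in\mathbb N_0^3$,
\begin{equation}\label{eq:abs}
|\p_x^l\p_y^m\g(x,y)|\le C\varkappa^3\Big(w_{|l|}(x;\kappa(x))\,w_{|m|}(y;\kappa(y))+\varkappa^3h_{|l|+|m|}(|x-y|)\Big),
\end{equation}
where $C$ depends only on $l$, $m$ and $q$.
\end{thm}

\begin{rem}
\begin{enumerate}
\item Theorem \ref{thm:main} contains the bounds of \cite{HS2,He}. There $\psi$ has no symmetry. Take $q=N$, give the $j$-th particle the $j$-th spin state, and antisymmetrize. The function $\g$ with $\sigma=1$ is then the one studied in \cite{HS2}, and one may take $\kappa=1+Z+(E-E_0)^{1/2}+R^{-1}$. Even for fixed $N$ and $Z$ the bound \eqref{eq:main} is stronger than \eqref{eq:old}, since the nuclear weights of $x$ and $y$ are separated.

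\item For an atom at the origin,
\[
\kappa(x)\asymp 1+(E-E_0)^{1/2}+\min\{Z,\ Z^{1/2}|x|^{-1/2},\ |x|^{-2}\}.
\]
For $Z^{-1}\le|x|\le1$ the minimum is of the order of the Fermi momentum of the neutral Thomas--Fermi atom. The case $l=m=0$ reads $\rho\le C\kappa(x)^3$; compare \cite{Iv}.

\item Always $\kappa(x)\le1+(E-E_0)^{1/2}+d(x)^{-2}$. So for ground states, at a fixed distance from the nuclei, \eqref{eq:abs} is one and the same bound for all atoms, ions and molecules. If $Z_a\le Z$ and the nuclei are at least $D$ apart, then $\kappa(x)\lesssim1+(E-E_0)^{1/2}+Z+D^{-2}$ everywhere.

\item Each term in \eqref{eq:abs} is attained, see the Appendix. We do not track the growth of $C$ in $l$, $m$, $q$.

\item The proof also gives Cioslowski's term, in the form $-\frac{\pi}{720}\rho_2(y)|x-y|^5$, with a uniform remainder; see \eqref{eq:cusp}.
\end{enumerate}
\end{rem}

The proof uses no elliptic estimate in $\R^{3N}$. We treat $\Psi_1$ and $\Psi_2$ as solutions of equations in three and six variables with operator-valued potentials. The first step is to show that these potentials control the energy of the electrons near $x$ and $y$, as well as the electric field of all distant charges. This is a many-body form of the Sommerfeld estimate (for Hartree--Fock atoms see \cite{So}). It uses local exclusion as in \cite{DL}, and averaging by Newton's theorem, an idea developed for classical Coulomb gases in \cite{Th}. Bounds uniform in the nuclear charges for the excess charge and the ionization energy were obtained in \cite{OAI}. We do not use them, and our claim of novelty concerns the derivative bounds rather than screening as such.

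The second step replaces the cluster derivatives of \cite{FHOS,FS,HS2} by a flow that moves all electrons in a small ball. Such flows go back to Hunziker \cite{Hu} and were applied to densities by Jecko \cite{Je}. They give crude bounds for derivatives of all orders. The sharp bounds follow by interpolating these with estimates of low order, for which we use the standard Jastrow factor.

Section \ref{sect:screen} contains the screening estimates, and Section \ref{sect:reg} two general regularity lemmas. These are applied to $\psi$ in Section \ref{sect:schr} and to $\g$ in Section \ref{sect:aux}. The theorems are proved in Section \ref{sect:proof}.

\textbf{Notation.}
\textit{Forms.} Inequalities between operators are meant for quadratic forms on $W^{1,2}$. If $\pm B\le\Lambda$, then $|\la Bu,v\ra|\le\|\Lambda^{1/2}u\|\|\Lambda^{1/2}v\|$.

\textit{Functions.} We write $\varphi_t=t^{-3}\varphi(\cdot/t)$ for a density $\varphi$ on $\R^3$, and $\ind_G$ for the indicator of $G$.

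\textit{Bounds.} The constants $c,C>0$, and those implied by $\lesssim$, $\asymp$ and $O(\cdot)$, may depend on $q$, on orders of derivatives and on the auxiliary parameters $\beta,\delta,P$. They never depend on $N$, the nuclei, $E$, $\psi$ or $\kappa$.

\section{Screening and local energy bounds}\label{sect:screen}

\subsection{Scaling}
Suppose that $\kappa$ satisfies \eqref{eq:kappa} at two points, possibly equal. Take $g=(100\kappa)^{-1}$ as the unit of length and $g^{-2}$ as the unit of energy, keeping the notation for the rescaled objects. Then
\[
\CV=-\sum_jV(x_j)+g\sum_{i<j}|x_i-x_j|^{-1},\qquad V(z)=\sum_a\frac{\zeta_a}{|z-R_a|},\quad \zeta_a=gZ_a.
\]
Call the rescaled points $o_1,o_2$ the \textit{centres}. By \eqref{eq:kappa}, $E-E_0\le1$, and for each centre $o$ there is a finite $r\ge100$ with
\begin{equation}\label{eq:centre}
g^{-2}r^{-4}\le1,\qquad \sum_{|o-R_a|<r}\frac{\zeta_a}{|o-R_a|+100}\le1.
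\end{equation}
Put $\Omega_t=B(o_1,t)\cup B(o_2,t)$, and let $V_*$ be the potential of the nuclei in $\Omega_{100}$. Their total charge is at most $400$. We use these units from now on, unless stated otherwise.

\subsection{Fixed electrons}
For $\bz=(z_1,\dots,z_p)$, $0\le p\le N$, consider on $\bigwedge^{N-p}L^2(\R^3;\mathbb C^q)$ the operator
\[
H(\bz)=-\sum_{j>p}\Delta_j+\CV(\bz,x_{p+1},\dots,x_N).
\]

\begin{lem}\label{lem:insert}
If $z_1,\dots,z_p\in\Omega_{50}$ are distinct and different from the nuclei, then
\[
H(\bz)\ge E_0-\sum_{i\le p}(V_*(z_i)+C).
\]
\end{lem}

\begin{proof}
Let $\bz'=(z_1,\dots,z_{p-1})$ and $z=z_p\in B(o,50)$. By induction it suffices to prove
\begin{equation}\label{eq:step}
\inf\spec H(\bz')\le\inf\spec H(\bz)+V_*(z)+C.
\end{equation}
Let $r_1=r/4$, with $r$ from \eqref{eq:centre}. Let $u\in W^{1,2}$ be a normalized antisymmetric function of the electrons $j>p$. Fix a real radial $f_0\in C_0^\infty(B(0,1))$ of unit $L^2$-norm. For $\xi\in B(z,r_1)$ put
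\[
\ell(\xi)=\min\{r_1,\ |x_j-\xi|:j>p\},\qquad f=\ell^{-3/2}f_0\big((x_p-\xi)/\ell\big).
\]
As a function of $(x_{p+1},\dots,x_N)$, $\ell$ has Lipschitz constant one. Hence, with $\nabla$ denoting the full gradient,
\[
\int f^2dx_p=1,\qquad\int f\nabla f\,dx_p=0,\qquad\int|\nabla f|^2dx_p\lesssim\ell^{-2}.
\]
So the kinetic energy of $fu$ exceeds that of $u$ by at most $C\la\ell^{-2}u,u\ra$, which is finite by Hardy's inequality. Give the new electron any spin. Where $f\ne0$, it is the electron nearest to $\xi$. Thus the $N-p+1$ terms in the antisymmetrization of $fu$ have disjoint supports, and antisymmetrization does not change the Rayleigh quotient.

Average the energy over $\xi$ with the probability density $\varphi_{r_1}(\xi-z)$, where $\varphi(\xi)=c(1-|\xi|)_+^4$. By Newton's theorem:
\begin{itemize}
\item the repulsion between the new electron and $z_i$, $i<p$, is at most $g|z-z_i|^{-1}$;
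\item its repulsion with $x_j$ is $g|z-x_j|^{-1}-gG(x_j-z)$, where $G=|\cdot|^{-1}-\varphi_{r_1}*|\cdot|^{-1}\ge0$;
\item its attraction to the nuclei outside $B(z,2r_1)$ is that of a point charge at $z$.
\end{itemize}
Discard its attraction to the other nuclei. These lie in $B(o,r)$, and those outside $\Omega_{100}$ satisfy $|z-R_a|\ge(|o-R_a|+100)/4$. So their potential at $z$ is at most $V_*(z)+4$. It remains to show that, for every configuration,
\begin{equation}\label{eq:KO}
C\int\varphi_{r_1}(\xi-z)\ell(\xi)^{-2}d\xi-g\sum_{j>p}G(x_j-z)\le C'.
\end{equation}

Suppose for the moment that $z=0$ and $r_1=1$. Then
\[
G(v)=\int_{|\xi|>|v|}\varphi(\xi)\big(|v|^{-1}-|\xi|^{-1}\big)d\xi\gtrsim(1-|v|)_+^6.
\]
For $0<t\le1/2$ and $\tau=t(1-|\xi|)^2$ we have
\[
\ell(\xi)^{-2}\le\tau^{-2}+\sum_j\ind_{\{|\xi-x_j|<\tau\}}|\xi-x_j|^{-2}.
\]
If $|\xi-x_j|<\tau$, then $1-|\xi|\le2(1-|x_j|)$. Therefore $\int\varphi\,\ell^{-2}d\xi\lesssim t^{-2}+t\sum_j(1-|x_j|)_+^6$. By scaling, the integral in \eqref{eq:KO} is
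\[
\lesssim(r_1t)^{-2}+t\,r_1^{-1}\sum_jG(x_j-z).
\]
Take $t=c\min\{1,gr_1\}$ with a small $c$. The sum is then absorbed, and $(r_1t)^{-2}\lesssim r_1^{-2}+g^{-2}r_1^{-4}\lesssim1$. This proves \eqref{eq:KO} and \eqref{eq:step}.
\end{proof}

\subsection{Local energy and the distant field}
Let $k\in\{0,1,2\}$, $k\le N$, and $\bz\in\Omega_{10}^k$. We write $x_i=z_i$ for $i\le k$, and $\ind_j=\ind_{\Omega_{20}}(x_j)$. Define
\begin{gather*}
n=\sum_{j>k}\ind_j,\qquad T=\sum_{j>k}\nabla_j^*\ind_j\nabla_j,\qquad
I=g\sum_{k<i<j}\ind_i\ind_j\big(1+|x_i-x_j|^{-1}\big),\\
W(\xi)=\sum_{j>k}\frac{\ind_j}{|\xi-x_j|},\qquad
\phi(\xi)=V_*(\xi)-V(\xi)+g\sum_{j>k}\frac{1-\ind_j}{|\xi-x_j|},\\
U(\bz)=-\sum_{i\le k}V_*(z_i)+g\sum_{i<j\le k}|z_i-z_j|^{-1}.
\end{gather*}
For each configuration, $\phi$ is harmonic in $\Omega_{20}$. With a constant $C_0$, put
\begin{equation}\label{eq:K}
K(\bz)=H(\bz)-U(\bz)-E+C_0=K_0+\sum_{i\le k}\big(\phi(z_i)+gW(z_i)\big),
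\end{equation}
where $K_0$ does not depend on $\bz$. The last expression makes sense for all $\bz\in\Omega_{10}^k$.

\begin{lem}\label{lem:local}
For a suitable $C_0=C_0(q)$ we have $K(\bz)\ge1$ and
\begin{equation}\label{eq:local}
T+n+I\lesssim K(\bz).
\end{equation}
Let $f_1,\dots,f_N$ be real functions vanishing outside $\Omega_{10}$, with $|f_j|\le1$ and $f_{k+1}=\dots=f_N$. Then for all $|\alpha|\ge1$,
\begin{equation}\label{eq:field}
\pm\sum_{j=1}^Nf_j(x_j)(\p^\alpha\phi)(x_j)\lesssim K(\bz).
\end{equation}
\end{lem}

\begin{proof}
Let $t=10$ or $20$. Move each particle with $x_j\in\Omega_t$, independently, to a random point. Its law is to have a density $\mu_{j,x_j}\lesssim1$ supported in $B(x_j,1)$, given by the same rule for all $j>k$. The other particles stay in place. Let $\CV^\mu$ be the expectation of $\CV$ after this move. We claim that
\begin{equation}\label{eq:master}
-\sum_{j>k}\Delta_j+\CV^\mu-\sum_{j>k}\ind_jV_*(x_j)\ge E_0-C+\tfrac14(T+n).
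\end{equation}

Let $\vartheta(x)=\frac\pi2\min\{1,\dist(x,\Omega_{22}^{\rm c})\}^3$. For $J\subset\{k+1,\dots,N\}$ put
\[
\chi_J=\prod_{j\in J}\sin\vartheta(x_j)\prod_{j>k,\,j\notin J}\cos\vartheta(x_j),\qquad\text{so that}\quad\sum_J\chi_J^2=1.
\]
Where $\chi_J\ne0$, the particles $j>k$, $j\notin J$, do not move. Apply Lemma \ref{lem:insert} to $\chi_Ju$ as a function of these particles, the others being fixed at their new positions. Take the expectation, using $\int V_*\mu_{j,x_j}\lesssim1$. Then integrate over the remaining variables and sum over $J$:
\begin{multline*}
\sum_{j>k}\|\nabla_j(\cos\vartheta(x_j)u)\|^2+\la\CV^\mu u,u\ra\\
\ge(E_0-C)\|u\|^2-\sum_{j>k}\la\sin^2\vartheta(x_j)(V_*(x_j)+C)u,u\ra.
\end{multline*}
Since $|\nabla(u\cos\vartheta)|^2\le(1-\frac12\sin^2\vartheta)|\nabla u|^2+3|\nabla\vartheta|^2|u|^2$, the claim follows once we bound from below by $-C$ the sum over $j>k$ of the one-particle forms
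\[
\int\Big(\tfrac14\sin^2\vartheta\,|\nabla v|^2-\big(3|\nabla\vartheta|^2+C\sin^2\vartheta\,(V_*+1)\big)|v|^2\Big)dx.
\]
Split $\Omega_{22}$ into Whitney cubes $Q$, with sides $s_Q\lesssim1$. On $Q$ we have $\sin^2\vartheta\asymp s_Q^6$ and $|\nabla\vartheta|^2\lesssim s_Q^4$. By Hardy's inequality on $Q$, the form is at least $c\sum_Qs_Q^6\int_Q(|\nabla v|^2-Cs_Q^{-2}|v|^2)$. Each of these Neumann forms has $O(q)$ negative eigenvalues, of size $O(s_Q^4)$. As $\sum_Qs_Q^4\lesssim|\Omega_{22}|$, the Pauli principle gives \eqref{eq:master}.

To prove \eqref{eq:local}, take $t=20$ and $\mu_{j,x}=\varphi(\cdot-x)$, with $\varphi$ as in Lemma \ref{lem:insert}. By Newton's theorem no repulsion increases, and the attraction to the nuclei outside $\Omega_{100}$ is unchanged. The averaged repulsion of a pair with a moved particle is $O(g)$. Hence, for a small $c_1>0$,
\[
\CV^\mu\le\CV-U+\sum_{j>k}\ind_jV_*(x_j)+C-\frac{I'}2,\qquad
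I'=g\sum_{\substack{k<i<j\\|x_i-x_j|<c_1}}\frac{\ind_i\ind_j}{|x_i-x_j|}.
\]
Covering $\Omega_{20}$ by $O(1)$ sets of diameter less than $c_1$, we see that $gn^2\lesssim n+I'$. So $I\lesssim n+I'$. Now \eqref{eq:master} and $E-E_0\le1$ give \eqref{eq:local} and $K\ge1$, if $C_0$ is large.

To prove \eqref{eq:field}, take $t=10$ and
\[
\mu_{j,x}=\varphi(\cdot-x)\mp c\,(-1)^{|\alpha|}f_j(x)(\p^\alpha\tilde\varphi)(\cdot-x),
\]
where $\tilde\varphi\in C_0^\infty(B(0,1/2))$ is radial with integral one. For small $c=c(\alpha)$ this is a probability density. By the mean value property,
\[
\CV^\mu\le\CV-U+\sum_{j>k}\ind_jV_*(x_j)\mp c\sum_jf_j(x_j)(\p^\alpha\phi)(x_j)+Cg(n+2)^2,
\]
where the last term accounts for the pairs inside $\Omega_{20}$. It is $\lesssim K(\bz)$ by \eqref{eq:local}, so \eqref{eq:master} yields \eqref{eq:field}.
\end{proof}

We record three consequences. By \eqref{eq:local} and Hardy's inequality,
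\begin{equation}\label{eq:hardy}
\sum_{j>k}\ind_j|x_j-\xi|^{-2}\lesssim K(\bz),\qquad |W(\xi)-W(\xi')|\lesssim|\xi-\xi'|K(\bz)
\end{equation}
for all $\xi,\xi'\in\R^3$. Next, fix a centre $o$ and put $\Lambda=K(o,\dots,o)$. By \eqref{eq:K}, \eqref{eq:field} and \eqref{eq:hardy}, the function $\log\la K(\bz)u,u\ra$ has a bounded gradient in $\bz$. Hence
\begin{equation}\label{eq:lip}
K(\bz)\asymp\Lambda,\qquad\pm(K(\bz)-K(\bz'))\lesssim|\bz-\bz'|\Lambda,\qquad \bz,\bz'\in B(o,10)^k.
\end{equation}
Finally, \eqref{eq:local} with $k=0$, applied to $\psi$, gives
\begin{equation}\label{eq:mass}
\sm_o:=\|\rho\|_{L^1(B(o,10))}\lesssim1.
\end{equation}

\section{Regularity estimates}\label{sect:reg}

In this section $\mathfrak h$ is a separable Hilbert space and $G$ is a fixed bounded open set in a Euclidean space. The constants may depend on $G$ and on the compact subsets considered, but not on $\mathfrak h$. Given a self-adjoint operator $\Lambda\ge1$ in $\mathfrak h$, we write $Du=(\nabla u,\Lambda^{1/2}u)$. The first lemma is proved by Campanato's method \cite{Ca}.

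\begin{lem}\label{lem:schauder}
Let the symmetric forms $K(z)$, $z\in G$, satisfy the inequalities in \eqref{eq:lip}. Suppose that $Du\in L^2(G)$ and that $-\Delta u+K(z)u=f$ weakly, where $\|f(z)\|\lesssim\|Du(z)\|$. Then on compact subsets of $G$ the $C^{1/2}$-norm of $Du$ is $\lesssim\|Du\|_{L^2(G)}$.
\end{lem}

\begin{proof}
Let $B_r=B(z_0,r)\subset G$, $r\le1$. Let $M(r)$ be the root mean square of $Du$ over $B_r$, and $\mathcal E(r)$ that of $Du$ minus its mean. Let $v$ solve $(-\Delta+K(z_0))v=0$ in $B_r$ with the boundary values of $u$. Testing the equation for $u-v$ with $u-v$ and using Poincar\'e's inequality, we get
\[
\|D(u-v)\|_{L^2(B_r)}\lesssim r\|Du\|_{L^2(B_r)}.
\]
The function $\tilde v=(\nabla v,K(z_0)^{1/2}v)$ and its derivatives solve the same equation as $v$. The spherical means of a scalar solution of $(-\Delta+\lambda)v=0$, $\lambda\ge0$, equal its value at the centre times a factor $\ge1$. By the spectral theorem it follows that $\|\p_i\tilde v\|\le\|\p_i\chi*(\tilde v-v_0)\|$ in $B_{r/2}$. Here $\chi$ is a smooth radial probability density supported in $B(0,r/2)$, and $v_0$ is any constant vector. Since $K(z_0)\asymp\Lambda$, we conclude that for $\theta\le1/2$,
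\[
\mathcal E(\theta r)\le C\theta\mathcal E(r)+C_\theta\,rM(r),\qquad M(\theta r)\le M(r)+C_\theta\mathcal E(r),
\]
the second inequality being trivial. Fix $\theta$ with $C\theta^{1/2}\le1$. Then $Y(r)=M(r)+r^{-1/2}\mathcal E(r)$ satisfies $Y(\theta r)\le(1+C'r^{1/2})Y(r)$. Iteration shows that $Y$ is bounded, and Campanato's characterization of H\"older spaces completes the proof.
\end{proof}

\begin{lem}\label{lem:interp}
Let $f\in L^2(G;\mathfrak h)$. Suppose that $\|(e\cdot\nabla)^sf\|_{L^2(G)}\le C_sM$ for all $s\ge0$ and all $e$ in a fixed basis. Then $f$ is smooth, and for all $\alpha$ and $\delta\in(0,1]$, on compact subsets of $G$,
\[
\|\p^\alpha f(z)\|\lesssim M^\delta\|f\|_{L^2(G)}^{1-\delta}.
\]
\end{lem}

\begin{proof}
For $\chi\in C_0^\infty(G)$, Plancherel's theorem gives $\|\chi f\|_{W^{s,2}}\lesssim M$ for all $s$. Hence $\|\chi f\|_{W^{\delta s,2}}\lesssim M^\delta\|f\|_{L^2}^{1-\delta}$. Take $s$ large and use the Sobolev embedding.
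\end{proof}

\section{The Schr\"odinger equation}\label{sect:schr}

\subsection{Derivatives of first order}
For $k=1,2$ and $\bz\in B(o,10)^k$ the eigenvalue equation reads
\begin{equation}\label{eq:schr}
(-\Delta_{\bz}+K(\bz)-C_0+U(\bz))\Psi_k=0.
\end{equation}
For $k=2$ the spin of the second electron is a passive variable. Put $\Phi_k=e^{-F_k}\Psi_k$, where
\begin{gather*}
F_1(z)=-\frac12\sum_{R_a\in\Omega_{100}}\zeta_a\big(|z-R_a|-|o-R_a|\big),\\
F_2(\bz)=F_1(z_1)+F_1(z_2)+\frac g4|z_1-z_2|.
\end{gather*}
Then $\Delta F_k=U$, and $|F_k|+|\nabla F_k|\lesssim1$ on $B(o,10)^k$.

\begin{lem}\label{lem:holder}
For each centre $o$ and $k=1,2$,
\[
\|D\Psi_1\|_{L^2(B(o,9))}+\|D\Phi_k\|_{C^{1/2}(B(o,7)^k)}\lesssim\sm_o^{1/2}.
\]
In particular, $\|D\Psi_2\|\lesssim\sm_o^{1/2}$ on $B(o,7)^2$, and $\rho_2(o)\lesssim\sm_o$.
\end{lem}

\begin{proof}
By \eqref{eq:schr},
\[
-\Delta\Phi_k+K\Phi_k=2\nabla F_k\cdot\nabla\Phi_k+(|\nabla F_k|^2+C_0)\Phi_k.
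\]
Testing with $\chi^2\Phi_1$, for a cut-off $\chi$, bounds $D\Phi_1$ and $D\Psi_1$ in $L^2(B(o,9))$. By \eqref{eq:local},
\[
\|\Psi_2\|_{L^2(B(o,9)^2)}^2\le\int_{B(o,9)}\la n\Psi_1,\Psi_1\ra\,dz\lesssim\sm_o.
\]
Testing with $\chi^2\Phi_2$ now bounds $D\Phi_2$ in $L^2(B(o,8)^2)$. Apply Lemma \ref{lem:schauder}.
\end{proof}

\subsection{Local translations}
Let $e$ be a coordinate unit vector. Fix a divergence-free field $X_0\in C_0^\infty(B(0,1);\R^3)$ equal to $e$ on $B(0,1/2)$. Suppose that $t\le1$ and that $B(p,2t)\subset\Omega_{10}$ contains no nuclei. Put
\[
X(z)=tX_0\Big(\frac{z-p}t\Big),\qquad A=\sum_{j=1}^NX(x_j)\cdot\nabla_j,\qquad
u_s(z)=\sqrt N(A^s\psi)(z,\sigma;\,\cdot\,).
\]

\begin{lem}\label{lem:flow}
For all $s\ge0$ we have $A^s\psi\in W^{1,2}$, and $\|u_s\|_{L^2(B(o,8))}\lesssim\sm_o^{1/2}$ for each centre $o$, uniformly in $p$ and $t$.
\end{lem}

\begin{proof}
The flow $\Xi_\tau$ of $X$ preserves volume. So $\psi_\tau=e^{\tau A}\psi=\psi(\Xi_\tau x_1,\dots,\Xi_\tau x_N)$ is an eigenfunction of $\CH_\tau=e^{\tau A}\CH e^{-\tau A}$. By scaling, each $\p_\tau^i\Xi_\tau$ has Lipschitz constant $O(1)$ for $|\tau|\le1$. Thus $\CH_\tau$ is a smooth family of operators $W^{1,2}\to W^{-1,2}$. Its derivatives at $\tau=0$ are
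\[
\CH^{(i)}=\sum_j\nabla_j^*M_i(x_j)\nabla_j+(A^i\CV),\qquad |M_i|\lesssim\ind_{B(p,t)},\quad i\ge1.
\]
If $\tau\mapsto\psi_\tau$ is $C^s$ in $W^{1,2}$, then it is $C^{s+1}$ in $L^2$. It is then $C^{s+1}$ in $W^{1,2}$, because $\psi_\tau=(E-E_0+1)(\CH_\tau-E_0+1)^{-1}\psi_\tau$. Hence $A^s\psi\in W^{1,2}$ for all $s$, and
\begin{equation}\label{eq:As}
(\CH-E)A^s\psi=-\sum_{i=1}^s\binom si\CH^{(i)}A^{s-i}\psi.
\end{equation}

Let $x_1=z\in B(o,9)$, and use Lemma \ref{lem:local} with $k=1$. The function $A^i\CV$ has three parts:
\begin{itemize}
\item the pairs inside $\Omega_{20}$ contribute $O(I+gW(z))$;
\item the nuclei in $\Omega_{100}$ contribute $O(V_*(z)+\sum_{j>1}\ind_jV_*(x_j))$;
\item the rest is $\sum_j((X\cdot\nabla)^i\phi)(x_j)$, a combination of $O(1)$ sums of the form \eqref{eq:field} with coefficients $O(1)$.
\end{itemize}
Let $B=B(o,r)$, $8\le r\le9$. By Lemma \ref{lem:local}, \eqref{eq:hardy}, \eqref{eq:lip} and Hardy's inequality in $z$,
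\begin{equation}\label{eq:Hi}
|\la\CH^{(i)}v,v'\ra|\lesssim\|Dv\|_{L^2(B)}\|Dv'\|_{L^2(B)}
\end{equation}
whenever $v'$ is supported in $z\in B$.

Next, $u_s=X(z)\cdot\nabla u_{s-1}+A'u_{s-1}$, where $A'$ is the part of $A$ with $j>1$. The Schwarz inequality gives $|\la A'v,v'\ra|^2\lesssim\la Tv,v\ra\la nv',v'\ra$. Therefore
\begin{equation}\label{eq:gain}
\|u_s(z)\|^2\lesssim\|Du_{s-1}(z)\|\,\|\Lambda^{1/2}u_s(z)\|.
\end{equation}
Take $\chi\in C_0^\infty(B)$, $0\le\chi\le1$, with $|\nabla\chi|^2\lesssim\chi$. Test \eqref{eq:As} with $\chi^2u_s$. Using \eqref{eq:Hi} and then \eqref{eq:gain}, we obtain
\begin{align*}
\|D(\chi u_s)\|_{L^2}^2&\lesssim\int\chi\|u_s\|^2dz+\|D(\chi u_s)\|_{L^2}\sum_{i<s}\|Du_i\|_{L^2(B)}\\
&\lesssim\|D(\chi u_s)\|_{L^2}\sum_{i<s}\|Du_i\|_{L^2(B)}.
\end{align*}
The lemma follows by induction, with radii decreasing from $9$ to $8$. The base is Lemma \ref{lem:holder}.
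\end{proof}

Since $\Xi_\tau$ preserves volume, the density matrix of $\psi_\tau$ is $\g(\Xi_\tau x,\Xi_\tau y)$. Differentiating in $\tau$, we get
\[
\g^{(s)}:=(X(x)\cdot\nabla_x+X(y)\cdot\nabla_y)^s\g=\sum_{i=0}^s\binom si\la u_{s-i}(x),u_i(y)\ra.
\]
By Lemma \ref{lem:flow},
\begin{equation}\label{eq:crude}
\|\g^{(s)}\|_{L^2(B(o_1,8)\times B(o_2,8))}\lesssim(\sm_{o_1}\sm_{o_2})^{1/2}.
\end{equation}
If $B(p,t)\subset B(o,8)$, then also
\begin{equation}\label{eq:crude2}
\|\g^{(s)}\|_{L^2(B(o,8)\times\R^3)}\lesssim1.
\end{equation}
Indeed, the Pauli principle gives $\int|\la v,u_i(y)\ra|^2dy\le\|v\|^2\|A^i\psi\|^2$ for every vector $v$. For $i\ge1$ the function $A^i\psi$ vanishes unless some electron lies in $B(p,t)$. So $\|A^i\psi\|^2\le\sum_\sigma\|u_i\|^2_{L^2(B(p,t))}\lesssim1$ by \eqref{eq:mass}.

\section{Auxiliary bounds for the density matrix}\label{sect:aux}

Put
\[
d_x=\min\{1,d(x)\},\qquad w_j(x)=d_x^{-(j-1)_+},\qquad\omega_j(t)=t^{-(j-5/4)_+}.
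\]
Note that
\begin{equation}\label{eq:eF}
|\p^\alpha e^{\pm F_1(x)}|\lesssim w_{|\alpha|}(x),\qquad w_iw_j\le w_{i+j}.
\end{equation}

\subsection{Separated points}
Let $\tilde\g(x,y)=\la\Phi_1(x),\Phi_1(y)\ra$, where the first factor is defined with the centre $o_1$ and the second with $o_2$.

\begin{lem}\label{lem:sep}
Let $x\in B(o_1,1)$ and $y\in B(o_2,1)$. Suppose that $t_x=\min\{d_x,|x-y|\}$ and $t_y=\min\{d_y,|x-y|\}$ are positive. Then
\[
|\p_x^l\p_y^m\tilde\g(x,y)|\lesssim\omega_{|l|}(t_x)\,\omega_{|m|}(t_y)\,(\sm_{o_1}\sm_{o_2})^{1/2}.
\]
\end{lem}

\begin{proof}
Dividing the two factors by constants, we may assume that $\sm_{o_1}=\sm_{o_2}=1$. For $|l|,|m|\le1$ the bound follows from Lemma \ref{lem:holder}. Denote the running variables by $x',y'$, and let $t'=\min\{1,|x-y|\}/4$. By \eqref{eq:crude} with $p=x$, $t=t_x/4$, and by \eqref{eq:eF},
\begin{equation}\label{eq:pure}
\|(t_xe\cdot\nabla_{x'})^s\tilde\g\|_{L^2(B(x,t_x/8)\times B(y,t'))}\lesssim1.
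\end{equation}
The same holds with the roles of $x$ and $y$ exchanged. Let $\Pi_x$ and $\Pi_y$ be the operators taking the first-order Taylor polynomial at $x$ and at $y$.

Let $|l|,|m|\ge2$. Rescale $B(x,t_x/8)$ and $B(y,t_y/8)$ to unit size. By Lemma \ref{lem:interp}, all rescaled derivatives of $\tilde\g$ are $O((t_xt_y)^{-3/2})$ on the balls of half the radius. The same is then true of $f=(1-\Pi_x)(1-\Pi_y)\tilde\g$. Also $|f|\lesssim(t_xt_y)^{3/2}$ by Lemma \ref{lem:holder}. Lemma \ref{lem:interp} with $\delta=1/12$ gives $t_x^{|l|}t_y^{|m|}|\p_x^l\p_y^mf|\lesssim(t_xt_y)^{5/4}$, as required.

Let $|l|\ge2$ and $|m|\le1$; the remaining case is symmetric. Let $\chi\in C_0^\infty(B(0,1))$ have integral one, and put $\tau_j=2^{-j}t_x/4$. Then $\p^m\Phi_1(y)=\sum_{j\ge0}v_j$, where
\[
v_0=(\chi_{\tau_0}*\p^m\Phi_1)(y),\qquad v_j=\big((\chi_{\tau_j}-\chi_{\tau_{j-1}})*\p^m\Phi_1\big)(y).
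\]
Lemma \ref{lem:holder} gives $\|v_j\|\lesssim2^{-j/2}$. So $f_j(x')=\la\Phi_1(x'),v_j\ra$ satisfies $|(1-\Pi_x)f_j|\lesssim2^{-j/2}t_x^{3/2}$ on $B(x,t_x/8)$. Moving $\p^m$ onto the kernels and using \eqref{eq:pure}, we also get
\[
\|(t_xe\cdot\nabla)^sf_j\|_{L^2(B(x,t_x/8))}\lesssim\tau_j^{-5/2}.
\]
Apply Lemma \ref{lem:interp} to the rescaled function $(1-\Pi_x)f_j$, with $M=2^{5j/2}t_x^{-4}$ and $\delta=1/22$. It gives $t_x^{|l|}|\p^lf_j|\lesssim2^{-j/4}t_x^{5/4}$ near $x$. Now sum over $j$.
\end{proof}

\subsection{Points near the diagonal}
Here both centres are at $y$.

\begin{lem}\label{lem:diag}
Given $\beta\in(0,1]$ and $P\ge1$, there are $c_0\in(0,1/2)$ and $L\in\mathbb N$ with the following property. If $0<\e=|x-y|\le c_0d_y^{1+\beta}$ and $b=|l|+|m|\ge L$, then
\[
\Big|\p_x^l\p_y^m\g(x,y)+\frac{\pi g^2}{720}\rho_2(y)\,\p_x^l\p_y^m|x-y|^5\Big|
\lesssim\e^{-b}\big(\e^P+g^2\e^{11/2}\big)\sm_y.
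\]
\end{lem}

\begin{proof}
By homogeneity assume that $\sm_y=1$. Put
\[
\nu=\beta/100,\qquad\lambda=\e^{1-\nu},\qquad\varrho=\e^{1-2\nu},\qquad Q=2P+6.
\]
As $(1-2\nu)(1+\beta)\ge1$, the ratios $\e/\lambda$, $\lambda/\varrho$ and $\varrho/d_y$ are as small as we please if $c_0$ is small.

Fix a real radial $\chi\in C_0^\infty(B(0,1))$ with integral one whose moments of orders $1,\dots,L_0$ vanish, where $\nu L_0\ge Q+2$. Let $\SM$ be convolution with $\chi_\lambda$. Put $Y_k=(1-\SM)\Psi_k$, with $\SM$ acting in the first variable. Then
\[
\g(x',y')=\g_0(x',y')+\la Y_1(x'),Y_1(y')\ra,\qquad\g_0=(\SM_{x'}+\SM_{y'}-\SM_{x'}\SM_{y'})\g.
\]
Let $B=B(y,\varrho)$. In the value space of $\Psi_k$, let $n_B=\sum_{j>k}\ind_B(x_j)$.

\textit{Step 1: the smooth part.} By \eqref{eq:crude} with $p=y$ and $t=8\lambda$, the powers of $\lambda e\cdot(\nabla_{x'}+\nabla_{y'})$ applied to $\SM_{x'}\g$ are $O(1)$ in $L^2(B(y,3\lambda)^2)$. So are the powers of $\lambda e\cdot\nabla_{x'}$, since they fall on $\chi_\lambda$. These six directions form a basis, so Lemma \ref{lem:interp} applies. Treating the other two terms in the same way, we get
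\begin{equation}\label{eq:g0}
|\p^\alpha\g_0|\lesssim\lambda^{-|\alpha|-3}\quad\text{on } B(y,\lambda)^2.
\end{equation}

\textit{Step 2: no other electron in $B$.} Use Lemma \ref{lem:flow} with $p=y$ and $t=\varrho$. On $B(y,\varrho/2)$ we have $\ind_{\{n_B=0\}}u_s=(\varrho e\cdot\nabla)^s\ind_{\{n_B=0\}}\Psi_1$. By Lemma \ref{lem:interp}, $\|\p^\alpha\ind_{\{n_B=0\}}\Psi_1\|\lesssim\varrho^{-|\alpha|-3/2}$ on $B(y,\varrho/4)$. Taylor's formula now gives
\begin{equation}\label{eq:empty}
\|\ind_{\{n_B=0\}}Y_1\|\lesssim(\lambda/\varrho)^{L_0}\varrho^{-3/2}\le\e^Q\quad\text{on } B(y,\lambda).
\end{equation}
If $N=1$, this already proves \eqref{eq:YY} below. So let $N\ge2$ in Steps 3 and 4.

\textit{Step 3: the pair cusp.} Let $\mathbf B=B(y,2\varrho)^2$, $F=\frac g4|z_1-z_2|$ and $\Theta=e^{-F}\Psi_2$. By \eqref{eq:schr},
\[
(-\Delta+K^\circ)\Theta=2\nabla F\cdot\nabla\Theta+|\nabla F|^2\Theta-g\sum_{i=1,2}(W(z_i)-W(y))\Theta,
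\]
where $K^\circ(\bz)=K_0-C_0+\sum_i(\phi(z_i)+gW(y)-V_*(z_i))$. By \eqref{eq:field}--\eqref{eq:lip}, on $\mathbf B$ we have
\[
c\Lambda-C\varrho^{-1}\le K^\circ\le C\Lambda,\qquad\pm\p^\alpha K^\circ\lesssim\Lambda+\varrho^{-1-|\alpha|}.
\]
For small $\varrho$ the Dirichlet problem for $-\Delta+K^\circ$ in $\mathbf B$ is therefore coercive, by Poincar\'e's inequality. Let $S$ solve $(-\Delta+K^\circ)S=0$ with the boundary values of $\Theta$. Test the equation for $\Theta-S$ with $\Theta-S$. Since $\|D\Theta\|\lesssim1$ pointwise, \eqref{eq:hardy} and Poincar\'e's inequality give
\[
\|D(\Theta-S)\|_{L^2(\mathbf B)}\lesssim g\varrho^4,\qquad\|\Theta-S\|_{L^2(\mathbf B)}\lesssim g\varrho^5.
\]
In particular $\|S\|_{L^2(\mathbf B)}\lesssim\varrho^3$. Differentiate the equation for $S$, using difference quotients, and test with cut-offs on the scale $\varrho$. By induction, $\|D\p^\alpha S\|_{L^2}\lesssim\varrho^{2-|\alpha|}$ on $B(y,7\varrho/4)^2$. Hence $\|\p^\alpha S\|\lesssim\varrho^{-|\alpha|}$ on $B(y,3\varrho/2)^2$, and $\|(1-\SM)S\|\lesssim\e^Q$ on $B^2$.

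Since $\Psi_2$ is Lipschitz, $\Psi_2=\Theta+F\,\Psi_2(y,y)+O(g\varrho^2)$ on $\mathbf B$. With $\eta=(1-\SM)|\cdot|$ we obtain
\begin{equation}\label{eq:Y2}
\Big\|Y_2(x',z)-\frac g4\eta(x'-z)\Psi_2(y,y)\Big\|_{L^2(B^2)}\lesssim g\varrho^5+\e^Q.
\end{equation}
The mean of $|\cdot|$ over the sphere of radius $t<|v|$ about $v$ is $|v|+t^2/(3|v|)$. So $\eta(v)=0$ for $|v|>\lambda$, and $|\eta|\lesssim\lambda$.

\textit{Step 4: the leading term.} By antisymmetry,
\[
\la Y_1(x'),\ind_{\{n_B\ge1\}}Y_1(y')\ra=\int_B\la Y_2(x',z),(1+n_B)^{-1}Y_2(y',z)\ra\,dz.
\]
The explicit term in \eqref{eq:Y2} has norm $O(g\varrho^4)$ in $L^2(B^2)$. Moreover, $1-(1+n_B)^{-1}\le n_B\lesssim\varrho^2\Lambda$ by \eqref{eq:hardy}, and $\|\Lambda^{1/2}\Psi_2(y,y)\|\lesssim1$ by Lemma \ref{lem:holder}. Together with \eqref{eq:empty}, this gives
\begin{equation}\label{eq:YY}
\Big\|\la Y_1(x'),Y_1(y')\ra-\frac{g^2}{16}\rho_2(y)(\eta*\eta)(x'-y')\Big\|_{L^2(B(y,\lambda)^2)}\lesssim g^2\varrho^9+\e^Q.
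\end{equation}
Since $\Delta^2|v|^5=360|v|$, $\Delta^2|v|=-8\pi\delta_0$, and $\eta$ has compact support,
\[
\eta*\eta=\frac1{360}\big((1-\SM)|\cdot|^5\big)*\Delta^2\eta=-\frac\pi{45}(1-\SM)^2|\cdot|^5.
\]

\textit{Step 5: interpolation.} We have shown that
\[
\g(x',y')+\frac{\pi g^2}{720}\rho_2(y)|x'-y'|^5=f_0+f_1,
\]
where $f_0$ satisfies \eqref{eq:g0} and $f_1$ is the function estimated in \eqref{eq:YY}. For $b\ge L\ge(P+3)/\nu$ we get $\e^b|\p_x^l\p_y^mf_0|\lesssim\e^{\nu b-3}\le\e^P$.

Rescale $B(x,\e/8)\times B(y,\e/8)$ to unit size. Use \eqref{eq:crude} with $t=\e/4$ and $p=x$ or $p=y$, together with the bound for $f_0$. It follows that $f_1$ satisfies the hypothesis of Lemma \ref{lem:interp} with $M=\e^{-3}$. As $18\nu<1/4$, its rescaled $L^2$-norm is $\lesssim g^2\e^{23/4}+\e^{Q-3}$. For $\delta\le1/2$ we conclude that
\begin{align*}
\e^b|\p_x^l\p_y^mf_1(x,y)|&\lesssim\e^{-3\delta}\big(g^2\e^{23/4}\big)^{1-\delta}+\e^P\\
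&\le g^2\e^{11/2}+\e^{\frac{1-\delta}{4\delta}-3}+\e^P,
\end{align*}
by Young's inequality. Choose $\delta$ so small that the middle exponent is at least $P$.
\end{proof}

\section{Estimates for the density matrix: proof of Theorems \ref{thm:main} and \ref{thm:abs}}\label{sect:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $b=|l|+|m|$ and $\e=|x-y|$. In the rescaled units, \eqref{eq:main} is equivalent to
\begin{equation}\label{eq:goal}
|\p_x^l\p_y^m\g(x,y)|\lesssim\big(w_{|l|}(x)w_{|m|}(y)+g^2h_b(\e)\big)
\|\rho\|_{L^1(B(x,100))}^{1/2}\|\rho\|_{L^1(B(y,100))}^{1/2}.
\end{equation}
Take $\beta=(4b+4)^{-1}$ and $P=b+1$. Let $c_0$ and $L$ be as in Lemma \ref{lem:diag}, and put $\e_0=c_0d_y^{1+\beta}$. By the choice of $\beta$,
\begin{equation}\label{eq:beta}
\omega_j(d_z^{1+\beta})\le w_j(z)\quad\text{for all $z$ and } j\le b.
\end{equation}

\textit{Case $\e\ge\e_0$.} Take the centres $x$ and $y$. We have $t_y\gtrsim d_y^{1+\beta}$. Since $d_x\le d_y+\e$, also $t_x\gtrsim d_x^{1+\beta}$. Now $\g=e^{F_1(x)}e^{F_1(y)}\tilde\g$, so Lemma \ref{lem:sep}, \eqref{eq:beta} and \eqref{eq:eF} give
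\[
|\p_x^l\p_y^m\g|\lesssim w_{|l|}(x)w_{|m|}(y)(\sm_x\sm_y)^{1/2}.
\]

\textit{Case $\e<\e_0$.} Take both centres at $y$, and assume that $\sm_y=1$. Along the ray $x_t=y+t(x-y)/\e$, $\e\le t\le\e_0$, we have $d_{x_t}\asymp d_y$, so we write $w_j$ for $w_j(y)$. Put
\[
f(t)=(\p_x^l\p_y^m\g)(x_t,y)+\frac{\pi g^2}{720}\rho_2(y)\big(\p_x^l\p_y^m|x-y|^5\big)\Big|_{x=x_t}.
\]
We claim that
\begin{equation}\label{eq:end}
\e_0^j|f^{(j)}(\e_0)|\lesssim w_{|l|}w_{|m|},\qquad0\le j<L.
\end{equation}
By Lemma \ref{lem:sep} and the Leibniz rule, the contribution of $\g$ is bounded by a sum of terms
\[
\e_0^j\,w_i\,\omega_{|l|+j-i}(\e_0)\,w_{i'}\,\omega_{|m|-i'}(\e_0).
\]
As $\e_0w_{i+1}\le w_i$ and $\e_0\omega_{i+1}(\e_0)\le\omega_i(\e_0)$, the factor $\e_0^j$ lowers the sum of the first two indices to $|l|$. Then \eqref{eq:beta} and \eqref{eq:eF} apply. The second term of $f$ contributes $O(\e_0^{5-b})$. This is $O(1)$ for $b\le5$, and $O(d_y^{4-b})$ for $b>5$. So \eqref{eq:end} holds.

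By Lemma \ref{lem:diag}, $|f^{(L)}(t)|\lesssim t^{-b-L}(t^{b+1}+g^2t^{11/2})$. Taylor's formula at $\e_0$ gives
\[
|f(\e)|\lesssim w_{|l|}w_{|m|}+\int_\e^{\e_0}t^{L-1}|f^{(L)}(t)|\,dt.
\]
Restoring $\sm_y$, we arrive at
\begin{equation}\label{eq:cusp}
\Big|\p_x^l\p_y^m\g(x,y)+\frac{\pi g^2}{720}\rho_2(y)\p_x^l\p_y^m|x-y|^5\Big|
\lesssim\big(w_{|l|}w_{|m|}+g^2\e^{11/2-b}\big)\sm_y.
\end{equation}
Here $\rho_2(y)\lesssim\sm_y$, and $\e^{5-b}\le1$ for $b\le5$. Also $B(y,10)\subset B(x,100)\cap B(y,100)$. This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abs}]
We return to the original units. By symmetry assume that $\kappa:=\kappa(y)\le\kappa(x)$.

Suppose that $|x-y|\le(2\kappa)^{-1}$. Let $r$ be the radius in \eqref{eq:kappa} at $y$, so that $r\ge\kappa^{-1}$. Then $B(x,r/2)\subset B(y,r)$, and
\[
|y-R_a|+\kappa^{-1}\le24\big(|x-R_a|+(16\kappa)^{-1}\big).
\]
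So \eqref{eq:kappa} holds at $x$ with $16\kappa$ and $r/2$, and hence $\kappa(x)\asymp\kappa(y)$. The previous proof, with the momentum $\kappa(x)$, together with \eqref{eq:mass}, gives \eqref{eq:abs}.

Suppose that $|x-y|>(2\kappa)^{-1}$. Let $g_x=(100\kappa(x))^{-1}$ and $g_y=(100\kappa(y))^{-1}$, and rescale the two variables separately:
\[
\g'(x',y')=\la g_x^{3/2}\Psi_1(g_xx'),\,g_y^{3/2}\Psi_1(g_yy')\ra.
\]
Each factor is unitarily equivalent to the function $\Psi_1$ in its own units. So it obeys Lemma \ref{lem:holder}, with $\sm_o\lesssim1$. The balls $B(x,g_x)$ and $B(y,g_y)$ are disjoint, and the rescaling of either variable preserves $L^2$-norms. Thus \eqref{eq:crude2}, used in the units of the differentiated variable, gives \eqref{eq:pure} and its counterpart with $t_x=d_x$, $t_y=d_y$ and $t'=1/4$. The proof of Lemma \ref{lem:sep} uses nothing else. With \eqref{eq:eF} it shows that the derivative of $\g'$ of order $(l,m)$ is $O(w_{|l|}w_{|m|})$, each weight being taken in its own units. Scaling back gives \eqref{eq:abs}.
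\end{proof}

\section{Appendix}

We show that each term of \eqref{eq:abs} is attained. In all three examples $\psi$ is an atomic ground state, $q=2$, $Z$ is large, and the units are the original ones.

\textit{The nuclear weights.} For $N=1$ and spin $\sigma$ we have $\g=(8\pi)^{-1}Z^3e^{-Z(|x|+|y|)/2}$, and $\kappa\asymp Z$ near the origin. If $|l|,|m|\ge1$ and $x,y\to0$ along generic rays, then $|\p_x^l\p_y^m\g|\asymp Z^5|x|^{1-|l|}|y|^{1-|m|}$. This is the first term in \eqref{eq:abs}. The case $m=0$ is similar.

\textit{The diagonal term.} Let $N=2$ and take $Z^{-1}$ as the unit of length. By perturbation theory, as $Z\to\infty$ the ground state converges in $L^2$, up to a phase, to the singlet product of hydrogenic ground states. By Lemma \ref{lem:holder} the convergence is locally uniform. Hence, in the original units, $\rho_2(y)\asymp Z^6\asymp\kappa(y)^6$ for $|y|=Z^{-1}$. For $b=|l|+|m|>5$, \eqref{eq:cusp} gives
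\[
\limsup_{x\to y}|x-y|^{b-5}|\p_x^l\p_y^m\g(x,y)|\asymp\kappa(y)^6.
\]

\textit{The term $\kappa^{3+b}$.} Let $N=Z$. By \cite[Theorem III.3]{LS}, the integral of $Z^{-2}\sum_\sigma\rho(Z^{-1/3}\,\cdot\,)$ over a bounded set converges to that of the Thomas--Fermi density, which is positive. So there are $\sigma$ and $y$ with $|y|\asymp Z^{-1/3}$ and $\rho(y)\gtrsim\kappa^3$, where $\kappa=\kappa(y)\asymp Z^{2/3}$.

Put $f(v)=\kappa^{-3}\g(y+v/\kappa,y)$. The operator with kernel $\g$ lies between $0$ and $1$, so $\|f\|_{L^2}^2\le f(0)\lesssim1$. By \eqref{eq:abs}, $|\nabla f|\lesssim1$ near $0$. Hence $|f(v)|\ge c$ for $|v|=c$, with some $c>0$.

Fix $b\ge1$. Every polynomial $p$ of degree less than $b$ satisfies
\[
\int_{t/2<|v|<t}|p|^2\,dv\gtrsim t^3\sup_{|v|<t}|p|^2.
\]
So for a large fixed $t$, the function $f$ cannot be uniformly close to such a polynomial on the shell $c\le|v|\le t$. Therefore some derivative of $f$ of order $b$ is $\gtrsim1$ at a point of the shell. In other words, $|\p_x^l\g(x,y)|\gtrsim\kappa^{3+b}$ for some $|l|=b$ and some $x$ with $|x-y|\asymp\kappa^{-1}$. At such points the right-hand side of \eqref{eq:abs} is also of order $\kappa^{3+b}$.

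\end{document}
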